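\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Book-like graphs via the longest excursion]{Heat kernel estimates on book-like graphs via the longest excursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two-sided heat kernel estimates of Dautenhahn and Saloff-Coste for book-like graphs, which are built from finitely many Harnack graphs joined along a common, possibly infinite, spine. The proof cuts a random walk path at its visits to the spine, estimates the longest piece pointwise, and sums over the other pieces. The only result it quotes is Delmotte's characterization of Harnack graphs.
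\end{abstract}

\maketitle

\section{Introduction}

This article gives a simpler proof of the main theorem of Dautenhahn and Saloff-Coste \cite[Theorem 4.1]{book}. That theorem describes, up to constants, the heat kernel of a graph made of several ``pages'' attached to one ``spine.'' Each page satisfies the parabolic Harnack inequality, each vertex of the spine is close to every page, and the walk has a uniformly positive chance of escaping to infinity inside any given page.

A good example, taken from \cite{book}, is the lazy simple random walk on copies of $\Z^4$, $\Z^5$ and $\Z^6$ that share one coordinate axis. Write $|x|$ for the larger of $1$ and the distance from $x$ to this axis. If $x\in\Z^5$, $y\in\Z^6$ and $n\gg 1+d(x,y)$, then
\[
p(n,x,y)\approx C\bigg[\frac{1}{n^{5/2}|y|^3}+\frac{1}{n^{2}|x|^2|y|^3}+\frac{1}{n^{3}|x|^2}\bigg]\exp\Big(-\frac{d^2(x,y)}{cn}\Big).
\]
A path from $x$ to $y$ consists of a trip to the axis, a few excursions away from it, and a trip from the axis to $y$. The three terms correspond to the longest piece being the first trip, one of the excursions, or the last trip. Our proof follows this picture.

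Estimates of this type originate in the work of Grigor'yan and Saloff-Coste on manifolds with ends \cite{ends}, where the gluing set is compact. Grigor'yan and Ishiwata \cite{GI} treated two Euclidean spaces joined along a non-compact surface of revolution. The proof in \cite{book} follows the plan of \cite{ends} and imports three groups of results. These are gluing inequalities proved in \cite{thesis}, estimates of Dirichlet kernels and hitting probabilities in inner uniform subgraphs from \cite{trans}, and the spine-to-spine estimate of \cite{FK}. The upper half of the last one is obtained by transferring relative Faber--Krahn inequalities across quasi-isometries, gluing them, and converting the result into a Gaussian bound.

We assume none of these results. The main change is that the Faber--Krahn argument is replaced by the summation of a geometric series (Section \ref{sec:spine}). Isolating the longest increment is a familiar way to study terminating renewal processes with heavy tails; see \cite[Appendix A]{Giacomin}, and \cite[Section 7.2]{CD} for a Markov renewal theorem of this kind. On an infinite, inhomogeneous spine one must also control where the long excursion takes place. We do this by giving an excursion of duration $m$ and displacement $d$ the weight $e^{\theta d^2/m}$, and the same weight produces the Gaussian factor. We have not seen this argument applied to glued spaces. It relies on transience, so it does not replace the upper bounds of \cite{FK} beyond the setting of \cite{book}.

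The remaining ideas are known, and we prove the short versions that we need. An exact first and last visit identity takes the place of the gluing inequalities. The Dirichlet kernel of a page is estimated by a Doob transform, as in \cite{exterior,trans}.

Section \ref{sec:setup} fixes notation and hypotheses. Section \ref{sec:glue} estimates the pieces of a path, and Section \ref{sec:main} states and proves the main theorem, Theorem \ref{main}. Section \ref{sec:example} returns to lattices.

\section{Notation and Set-up}\label{sec:setup}

The letters $c,C$ denote positive constants that may change at each occurrence and never depend on vertices or times. We write $F\asymp F'$ if $cF'\le F\le CF'$. The symbol $\approx$ indicates upper and lower bounds of the displayed form, each with its own values of $c$ and $C$.

\subsection{Random walks and Harnack graphs}

Let $\Gamma$ be a connected simple graph with distance $d$, and put $\rho(x,y)=\max\{1,d(x,y)\}$. Let $\pi>0$ be a vertex weight and $\mu$ a symmetric edge weight. The walk $(X_n)$ has kernel $\K(x,y)=\mu_{xy}/\pi(x)$ for $y\ne x$ and stays in place with the remaining probability. Its heat kernel $p(n,x,y)=\K^n(x,y)/\pi(y)$ is symmetric.

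As in \cite{book}, weights are always controlled and uniformly lazy: for some $\kappa>0$, $\K(x,y)\ge\kappa$ whenever $d(x,y)\le1$. Thus degrees are bounded, and
\begin{equation}\label{local}
\pi(y)\ge\kappa^{d(x,y)}\pi(x),\qquad \K^n(x,y)\ge\kappa^n\quad\text{if } n\ge d(x,y).
\end{equation}
By the Markov property and reversibility, it follows that
\begin{equation}\label{move}
p(n,x,y)\ge\kappa^{2t}\,p(n-2t,x',y')\qquad\text{if } d(x,x'),\,d(y,y')\le t\le n/2.
\end{equation}
Let $V(x,r)$ be the $\pi$-measure of the closed ball $B(x,r)$.

\begin{theorem}[Delmotte {\cite[Theorem 1.7]{Delmotte}}]\label{delmotte}
For a graph with controlled and uniformly lazy weights, the parabolic Harnack inequality is equivalent to each of the following.
\begin{enumerate}
\item[(a)] For all vertices $x$, radii $r>0$ and functions $F$, we have $V(x,2r)\le CV(x,r)$ and
\[
\min_{a\in\mathbb R}\sum_{y\in B(x,r)}(F(y)-a)^2\pi(y)\le Cr^2\sum_{y,z\in B(x,2r)}(F(y)-F(z))^2\mu_{yz}.
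\]
\item[(b)] For all $x,y$ and $n\ge\rho(x,y)$,
\[
p(n,x,y)\approx\frac{C}{V(x,\sqrt n)}\exp\Big(-\frac{d^2(x,y)}{cn}\Big).
\]
\end{enumerate}
\end{theorem}

Such a graph is called \emph{Harnack}. By (a), this property is preserved when $\pi$ and $\mu$ are replaced by comparable weights.

\subsection{Book-like graphs and key hypotheses}

A set $U$ of vertices is regarded as an induced subgraph with the inherited weights. Its boundary $\partial U$ consists of the vertices outside $U$ that have a neighbor in $U$.

We are given a nonempty set $\Gamma_0$, the \emph{spine}, and infinite connected subgraphs $\Gamma_1,\dots,\Gamma_l$, the \emph{pages}. We use only three features of the gluing construction in \cite{book}:
\begin{itemize}
\item a vertex outside $\Gamma_0$ belongs to exactly one page;
\item adjacent vertices outside $\Gamma_0$ belong to the same page;
\item every vertex of the margin $\Gamma_i\cap\Gamma_0$ has a neighbor outside $\Gamma_i$.
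\end{itemize}
Margins may be empty or may overlap. Let $d_i\ge d$ be the distance in $\Gamma_i$, with $d_i(x,y)=\infty$ unless $x,y\in\Gamma_i$. The augmented page is $\widehat\Gamma_i=\Gamma_i\cup\Gamma_0$.

The following hypotheses are in force from now on, for all $1\le i\le l$.
\begin{enumerate}
\item[(B1)] \emph{Book-like.} There is an integer $\delta\ge1$ with $d(v,\Gamma_i)\le\delta$ for all $v\in\Gamma_0$.
\item[(B2)] \emph{Harnack.} The page $\Gamma_i$ is a Harnack graph.
\item[(B3)] \emph{Uniformly $S$-transient.} There are $L,\eta>0$ such that
\[
h_i(x):=\bP^x(X_m\in\Gamma_i\text{ for all }m\ge0)\ge\eta\quad\text{if } x\in\Gamma_i,\ d(x,\partial\Gamma_i)\ge L.
\]
\item[(B4)] \emph{Uniform.} There are $c_u,C_U>0$ such that any $x,y\in\Gamma_i$ are joined by a path $z_0,\dots,z_k$ in $\Gamma_i$ with $k\le C_Ud(x,y)$ and $d(z_t,\partial\Gamma_i)\ge c_u(1+\min\{t,k-t\})$ for all $t$.
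\end{enumerate}
By (B4), $d_i\le C_Ud$ on $\Gamma_i$. By (B1) and the three features above,
\begin{equation}\label{bdry}
d(v,\partial\Gamma_i)\le\delta\quad\text{for }v\in\Gamma_0,\qquad d(v,\Gamma_0)\le1\quad\text{for }v\in\partial\Gamma_i.
\end{equation}

\begin{remark}
In \cite{book}, uniform $S$-transience says that a walk started far from a certain set avoids it with probability bounded below. This set is $\partial\Gamma_i$ in the proof of the main theorem there, and it is the spine in the lattice examples. Either version gives (B3), by \eqref{bdry} and because a walk that avoids the spine cannot leave its page. The further requirement in \cite{book} that $\Gamma_i$ be inner uniform in $\widehat\Gamma_i$ will not be used. See also Remark \ref{weights}.
\end{remark}

The main theorem also assumes the \emph{volume growth condition}: for some $\varepsilon>0$, the volume function $V_i$ of each page satisfies
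\begin{equation}\label{growth}
V_i(x,r)\ge c\,(r/s)^{2+\varepsilon}\,V_i(x,s)\qquad\text{for all } x\in\Gamma_i,\ r\ge s\ge1.
\end{equation}

\subsection{Volumes and Gaussian functions}

Fix any integer $R\ge1$ and set
\[
S=\{x:d(x,\Gamma_0)\le R\},\qquad \Delta=R+\delta.
\]
Constants may depend on $R$. Each $\partial\Gamma_i$ is contained in $S$, and each vertex of $S$ is within distance $\Delta$ of both $\Gamma_i$ and $\partial\Gamma_i$.

For $1\le i\le l$ and $x\in\Omega_i:=\Gamma_i\cup S$, let $x_i$ be a vertex of $\Gamma_i$ nearest to $x$, and put $V_i(x,r)=V_i(x_i,r)$. We use the index $0$ for
\[
\Omega_0=S,\qquad V_0(x,r)=V_{\min}(x,r)=\min_{1\le i\le l}V_i(x,r).
\]
Since the pages are doubling and $d_i\le C_Ud$, there is $\nu>0$ such that
\begin{equation}\label{vol}
V_i(x,1)\asymp\pi(x),\qquad V_i(x,r)\le C\Big(1+\frac{r+d(x,y)}{s}\Big)^{\nu}V_i(y,s)
\end{equation}
for $x,y\in\Omega_i$ and $r,s\ge1$. Taking minima shows that this includes $i=0$. In the same way, \eqref{growth} extends to $x\in\Omega_i$ for $0\le i\le l$.

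For $0\le i\le l$, $x,y\in\Omega_i$, $\lambda>0$ and $m\ge1$, define
\[
g_i^\lambda(m,x,y)=\frac{e^{-\lambda d^2(x,y)/m}}{V_i(x,\sqrt m)},\qquad
G_i(x,y)=\frac{\rho^2(x,y)}{V_i(x,\rho(x,y))}.
\]
By convention, $g_i^\lambda(0,x,y)=g_i^\lambda(1,x,y)$.

\section{Gluing heat kernels}\label{sec:glue}

\subsection{A gluing identity}

For a set $U$ and $v\in U$, let
\[
\tau_U=\min\{m\ge0:X_m\in U\},\qquad \varphi_U(m,x,v)=\frac{\bP^x(\tau_U=m,\ X_m=v)}{\pi(v)}.
\]

\begin{lemma}\label{identity}
For any sets $U,U'$, vertices $x,y$ and $n\ge0$,
\begin{multline*}
\frac{1}{\pi(y)}\,\bP^x\big(X_n=y,\text{ and }X_s\in U,\ X_t\in U'\text{ for some }0\le s\le t\le n\big)\\
=\sum_{v\in U,\,w\in U'}\pi(v)\pi(w)\sum_{m_1+m_2+m_3=n}\varphi_U(m_1,x,v)\,p(m_2,v,w)\,\varphi_{U'}(m_3,y,w).
\end{multline*}
\end{lemma}

\begin{proof}
Sort the paths by their first visit to $U$, at time $m_1$ and vertex $v$, and their last visit to $U'$, at time $m_1+m_2$ and vertex $w$. The three pieces have probabilities $\varphi_U(m_1,x,v)\pi(v)$, $p(m_2,v,w)\pi(w)$ and, by reversibility, $\varphi_{U'}(m_3,y,w)\pi(y)$.
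\end{proof}

\subsection{Estimates coming from a single page}

The Dirichlet heat kernel of the page $\Gamma_i$ is
\[
q_i(m,x,y)=\bP^x(X_m=y\text{ and }X_0,\dots,X_m\in\Gamma_i)/\pi(y).
\]

\begin{lemma}\label{page}
We have $h_i\ge c$ on all of $\Gamma_i$. Moreover, there are $\alpha,\beta>0$ and an integer $A\ge4\Delta$ such that, for $1\le i\le l$, $x,y\in\Omega_i$ and $v\in\partial\Gamma_i$,
\begin{align}
q_i(m,x,y)&\le Cg_i^\alpha(m,x,y)&&\text{if }m\ge0,\label{qup}\\
p(m,x,y)&\ge c\,g_i^\beta(m,x,y)&&\text{if }m\ge A\rho(x,y),\label{plow}\\
\varphi_{\partial\Gamma_i}(m,x_i,v)&\ge c\,g_i^\beta(m,x,v)&&\text{if }m\ge A\rho(x,v).\label{hitlow}
\end{align}
The bound \eqref{plow} also holds for $i=0$.
\end{lemma}

\begin{proof}
Let $x\in\Gamma_i$ and $t=\lceil L/c_u\rceil$. Apply (B4) to $x$ and a vertex of $\Gamma_i$ at distance at least $2t$ from $x$. Then $d(z_t,\partial\Gamma_i)\ge L$, so $h_i(x)\ge\kappa^t\eta$.

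Write $h=h_i$. By the Markov property, $\K(x,y)h(y)/h(x)$ is a Markov kernel on $\Gamma_i$. It is the kernel of the weights $h^2(x)\pi(x)$ and $h(x)h(y)\mu_{xy}$, and its heat kernel is $q_i(m,x,y)/(h(x)h(y))$. As $c\le h\le1$, these weights are controlled, uniformly lazy, and comparable to the original ones. By (B2) and Theorem \ref{delmotte},
\begin{equation}\label{dirichlet}
q_i(m,x,y)\approx\frac{C}{V_i(x,\sqrt m)}\exp\Big(-\frac{d_i^2(x,y)}{cm}\Big)\qquad\text{if }m\ge\max\{1,d_i(x,y)\}.
\end{equation}
Outside this range $q_i$ vanishes, except that $q_i(0,x,x)=1/\pi(x)$ on $\Gamma_i$. This proves \eqref{qup}.

For $x,y\in\Omega_i$ we have $d_i(x_i,y_i)\le C_U(1+2\Delta)\rho(x,y)$. Choose an integer $A\ge\max\{4\Delta,\,2C_U(1+2\Delta)\}$. If $m\ge A\rho(x,y)$ and $m-2\Delta\le m'\le m$, then $m'\ge m/2\ge d_i(x_i,y_i)$. So \eqref{dirichlet} gives $q_i(m',x_i,y_i)\ge c\,g_i^\beta(m,x,y)$ for a suitable $\beta$. Now \eqref{plow} and \eqref{hitlow} follow from
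\begin{align*}
p(m,x,y)&\ge\kappa^{2\Delta}q_i(m-2\Delta,x_i,y_i),\\
\varphi_{\partial\Gamma_i}(m,x_i,v)&\ge\K(v,v_i)\,q_i(m-1,x_i,v_i).
\end{align*}
Finally, $g_0^\beta=\max_{1\le i\le l}g_i^\beta$ on $S\times S$, which gives the case $i=0$.
\end{proof}

Let $0<T_1<T_2<\cdots$ be the positive times at which the walk is in $S$, let $N$ be their number, and put $T_0=0$. The \emph{excursion kernel} is
\[
f(m,v,w)=\bP^v(N\ge1,\ T_1=m,\ X_m=w)/\pi(w),\qquad v,w\in S,\ m\ge1.
\]
It is symmetric in $v,w$ by reversibility.

\begin{lemma}
For $v,w\in S$, $1\le i\le l$, $x\in\Omega_i$ and all $m$,
\begin{equation}\label{excursion}
f(m,v,w)\le Cg_0^\alpha(m,v,w),\qquad \varphi_S(m,x,v)\le Cg_i^\alpha(m,x,v).
\end{equation}
\end{lemma}

\begin{proof}
The bound on $f$ for $m=1$ and the bound on $\varphi_S$ for $x\in S$ follow from $V_i(\cdot,1)\asymp\pi$. In the other cases, every vertex of a contributing path is within distance $1$ of a vertex outside $S$. Since $R\ge1$, the path avoids $\Gamma_0$ and so stays in one page. Now apply \eqref{qup}.
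\end{proof}

\subsection{The spine-to-spine upper bound}\label{sec:spine}

On the event $\{N\ge k\}$, define
\[
W_k=\sum_{s=1}^k\frac{d^2(X_{T_{s-1}},X_{T_s})}{T_s-T_{s-1}}.
\]

\begin{lemma}\label{tilt}
There are $\theta\in(0,\alpha)$ and $\sigma\in(0,1)$ such that
\[
\bE^v\big[e^{\theta W_k};\,N\ge k\big]\le2\sigma^k\qquad\text{for all }v\in S,\ k\ge0.
\]
\end{lemma}

\begin{proof}
From any vertex of $S$, the walk can reach $\partial\Gamma_1$ in exactly $\Delta$ steps, step into $\Gamma_1$, and stay there forever. By \eqref{local} and Lemma \ref{page}, this has probability at least $c$. Hence
\[
c\,\bP^v(X_m\in S)\le\bP^v(\text{the last time spent outside }\Gamma_1\text{ is }m+\Delta).
\]
The events on the right are disjoint, so $\bE^vN\le C$. Choose an integer $k_0$ with $\bP^v(N\ge k_0)\le1/2$ for all $v\in S$. The strong Markov property gives $\bP^v(N\ge k)\le2\cdot2^{-k/k_0}$.

Next fix an integer $J\ge\max\{A,2\beta/\alpha\}$. If $f(m,v,w)\ne0$, then $m\ge\rho(v,w)$. So \eqref{excursion}, \eqref{vol} and \eqref{plow} give
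\[
f(m,v,w)\,e^{\alpha d^2(v,w)/(2m)}\le Cg_0^{\alpha/2}(m,v,w)\le Cg_0^\beta(Jm,v,w)\le Cp(Jm,v,w).
\]
Multiply by $\pi(w)$ and sum over $m\ge1$ and $w\in S$. We obtain
\[
\bE^v\big[e^{\alpha W_1/2};\,N\ge1\big]\le C\,\bE^vN\le M
\]
for a constant $M$. By the strong Markov property, $\bE^v[e^{\alpha W_k/2};N\ge k]\le M^k$. For $0<t<1$, H\"older's inequality now yields
\[
\bE^v\big[e^{t\alpha W_k/2};\,N\ge k\big]\le M^{tk}\,\bP^v(N\ge k)^{1-t}\le2\big(M^t\,2^{-(1-t)/k_0}\big)^k.
\]
Take $t$ so small that $\sigma:=M^t2^{-(1-t)/k_0}<1$, and set $\theta=t\alpha/2$.
\end{proof}

\begin{theorem}\label{spine}
For all $v,w\in S$ and $n\ge0$, we have $p(n,v,w)\le Cg_0^{\theta/2}(n,v,w)$.
\end{theorem}

\begin{proof}
The case $n=0$ follows from \eqref{vol}, so let $n\ge1$. A \emph{chain} with $k\ge0$ links is a sequence $\gamma=(u_0,m_1,u_1,\dots,m_k,u_k)$ with $u_s\in S$ and $m_s\ge1$. Its duration is $m_1+\dots+m_k$. Put
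\[
\omega(\gamma)=\prod_{s=1}^kf(m_s,u_{s-1},u_s)\pi(u_s),\qquad W(\gamma)=\sum_{s=1}^k\frac{d^2(u_{s-1},u_s)}{m_s}.
\]
Lemma \ref{tilt} says that $\sum\omega(\gamma)e^{\theta W(\gamma)}\le2\sigma^k$, where the sum is over chains with $k$ links and a given initial vertex. By the triangle and Cauchy--Schwarz inequalities,
\begin{equation}\label{CS}
d^2(u_0,u_k)\le nW(\gamma)\qquad\text{if $\gamma$ has duration at most }n.
\end{equation}

Recording the visits of a path to $S$ shows that $p(n,v,w)$ is the sum of $\omega(\gamma)/\pi(w)$ over all chains of duration $n$ from $v$ to $w$. Take such a chain, with $k$ links. Let $(u,m,u')$ be its first link of maximal duration, so that $m\ge n/k$. Let $\gamma'$ be the part before this link, which runs from $v$ to $u$. Let $\gamma''$ be the part after it, reversed so as to run from $w$ to $u'$. Since $f$ is symmetric,
\begin{equation}\label{split}
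\omega(\gamma)/\pi(w)=\omega(\gamma')\,f(m,u,u')\,\omega(\gamma'').
\end{equation}

Write $W'=W(\gamma')$ and $W''=W(\gamma'')$. Applying \eqref{CS} to $\gamma$ gives
\[
\frac{d^2(u,u')}{m}\ge\frac{d^2(v,w)}{n}-W'-W''.
\]
Applying \eqref{CS} to $\gamma'$ and using \eqref{vol} gives
\[
\frac{V_0(v,\sqrt n)}{V_0(u,\sqrt m)}\le C\big(1+\sqrt k+\sqrt{kW'}\big)^\nu\le Ck^{\nu/2}e^{\theta W'/2}.
\]
Combining these two inequalities with \eqref{excursion}, we get
\[
f(m,u,u')\le Cg_0^{\theta/2}(m,u,u')\le Ck^{\nu/2}e^{\theta W'}e^{\theta W''}g_0^{\theta/2}(n,v,w).
\]
Insert this into \eqref{split}. Because the total duration is $n$, the pair $(\gamma',\gamma'')$ determines $\gamma$. So we only increase the total by summing over all chains $\gamma'$ from $v$ and all chains $\gamma''$ from $w$. Grouping them by their numbers of links $k'$ and $k''$, we find
\[
p(n,v,w)\le Cg_0^{\theta/2}(n,v,w)\sum_{k',k''\ge0}(k'+k''+1)^{\nu/2}\sigma^{k'+k''}.
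\]
The series converges.
\end{proof}

\subsection{Sums in time}

The volume growth condition is needed only for the next lemma, which is a standard computation.

\begin{lemma}\label{sums}
Assume \eqref{growth} and fix $\lambda>0$. Let $0\le i\le l$ and $x,y\in\Omega_i$, and abbreviate $d=d(x,y)$, $\rho=\rho(x,y)$. Then
\begin{align}
\sum_{0\le m\le n}g_i^\lambda(m,x,y)&\le CG_i(x,y)\,e^{-\lambda d^2/(2n)}&&\text{if }n\ge1,\label{sumup}\\
\sum_{A\rho\le m\le n/4}g_i^\lambda(m,x,y)&\ge c\,G_i(x,y)\,e^{-Cd^2/n}&&\text{if }n\ge8A\rho.\label{sumlow}
\end{align}
\end{lemma}

\begin{proof}
For $m\le n$ we have $g_i^\lambda(m,x,y)\le e^{-\lambda d^2/(2n)}g_i^{\lambda/2}(m,x,y)$. By \eqref{vol} and \eqref{growth},
\[
V_i(x,\rho)\,g_i^{\lambda/2}(m,x,y)\le
\begin{cases}
C(\rho^2/m)^{\nu/2}e^{-\lambda\rho^2/(2m)}\le C,&1\le m\le\rho^2,\\
C(\rho^2/m)^{1+\varepsilon/2},&m>\rho^2.
\end{cases}
\]
The right side sums to at most $C\rho^2$, and the term $m=0$ equals the term $m=1$. This proves \eqref{sumup}.

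For \eqref{sumlow}, let $t=\min\{A\rho^2,\lfloor n/8\rfloor\}$ and $\xi=\rho^2/t$. Then $A\rho\le t\le n/8$ and $\xi\le C(1+d^2/n)$. Since $V_i(x,\sqrt{2t})\le CV_i(x,\rho)$, the terms with $t\le m\le2t$ contribute at least $c\,G_i(x,y)\,\xi^{-1}e^{-\lambda\xi}$. Finally, $\xi^{-1}\ge e^{-\xi}$.
\end{proof}

\section{General heat kernel estimates}\label{sec:main}

For $x\in\widehat\Gamma_i$ and $y\in\widehat\Gamma_j$, where $1\le i,j\le l$ may be equal, we follow \cite{book} in writing
\begin{gather*}
P_{x,y,n}=\{(v,w)\in\partial\Gamma_i\times\partial\Gamma_j:\ d(x,v),\,d(v,w),\,d(w,y)\le n\},\\
d_*^2=d^2(x,v)+d^2(v,w)+d^2(w,y).
\end{gather*}
For $v,w\in S$, let $H(v,w)$ denote
\[
\pi(v)\pi(w)\bigg[\frac{G_i(x,v)G_j(y,w)}{V_{\min}(v,\sqrt n)}
+\frac{G_i(x,v)G_0(v,w)}{V_j(y,\sqrt n)}
+\frac{G_j(y,w)G_0(v,w)}{V_i(x,\sqrt n)}\bigg].
\]

\begin{theorem}[Theorem 4.1 of \cite{book}]\label{main}
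Assume (B1)--(B4) and the volume growth condition \eqref{growth}. Let $n\ge8A\rho(x,y)$, where $A$ is the constant of Lemma \ref{page}.
\begin{enumerate}
\item If $x\in\widehat\Gamma_i$ and $y\in\widehat\Gamma_j$, then
\begin{equation}\label{mainest}
\begin{split}
p(n,x,y)\approx{}&\frac{C}{V_i(x,\sqrt n)}\exp\Big(-\frac{d_i^2(x,y)}{cn}\Big)\\
&+C\sum_{(v,w)\in P_{x,y,n}}H(v,w)\exp\Big(-\frac{d_*^2}{cn}\Big).
\end{split}
\end{equation}
\item If $x$ and $y$ are within distance $R$ of the spine, then
\[
p(n,x,y)\approx\frac{C}{V_{\min}(x,\sqrt n)}\exp\Big(-\frac{d^2(x,y)}{cn}\Big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{book}, the factor $G_i(x,v)$ appears as $\rho_i^2(x,v)/V_i(x,d_i(x,v))$, where $\rho_i=\max\{1,d_i\}$ and $d_i$ is extended to vertices near the page. The two expressions are comparable by (B4) and \eqref{vol}. The range of times there is $n\gg d(x,y)+d(x,\Gamma_0)+d(y,\Gamma_0)+\delta$, which is contained in ours.
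\end{remark}

\begin{proof}
Part (2) is Theorem \ref{spine} together with \eqref{plow} for $i=0$. We prove (1).

\medskip
\noindent\emph{Upper bound.} A path from $x$ that avoids $S$ stays in $\Gamma_i$. Such paths contribute at most $q_i(n,x,y)$, which is bounded by the first term of \eqref{mainest} because of \eqref{dirichlet}.

For the other paths, use Lemma \ref{identity} with $U=U'=S$, and put $\lambda=\theta/2$. By \eqref{excursion} and Theorem \ref{spine}, a pair $(v,w)\in S\times S$ contributes at most
\[
C\pi(v)\pi(w)\sum_{m_1+m_2+m_3=n}g_i^\lambda(m_1,x,v)\,g_0^\lambda(m_2,v,w)\,g_j^\lambda(m_3,y,w).
\]
One of the three times lies in $[n/3,n]$. By \eqref{vol}, the corresponding factor is at most $C$ times its value at time $n$. Sum the other two factors using \eqref{sumup}. The three choices of the long time give the three terms of $H$, so the contribution of $(v,w)$ is at most $CH(v,w)e^{-\lambda d_*^2/(2n)}$.

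It remains to pass from $S\times S$ to $P_{x,y,n}$. A pair contributes only if
\[
d(x,v)+d(v,w)+d(w,y)\le n.
\]
A side of a quadrilateral is at most half its perimeter, so each of these three distances is then at most $(n+d(x,y))/2\le n-2\Delta$. Choose $v'\in\partial\Gamma_i$ and $w'\in\partial\Gamma_j$ within distance $\Delta$ of $v$ and $w$, respectively. Then $(v',w')\in P_{x,y,n}$. By \eqref{local} and \eqref{vol}, $H(v,w)\le CH(v',w')$, and $d_*^2(v',w')\le2d_*^2(v,w)+C$. Each pair $(v',w')$ arises boundedly many times, since degrees are bounded. This proves the upper bound.

\medskip
\noindent\emph{Lower bound.} Call $(v,w)\in P_{x,y,n}$ \emph{near} if $d(x,v)$, $d(v,w)$ and $d(w,y)$ are all at most $n/(8A)$, and \emph{far} otherwise. It suffices to bound $p(n,x,y)$ below separately by the first term of \eqref{mainest}, by the sum over near pairs, and by the sum over far pairs. The first term vanishes unless $x,y\in\Gamma_i$, and in that case \eqref{plow} applies.

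For the near pairs, \eqref{move} and Lemma \ref{identity} with $U=\partial\Gamma_i$, $U'=\partial\Gamma_j$ show that $p(n,x,y)$ is at least
\[
c\sum_{(v,w)\text{ near}}\pi(v)\pi(w)\sum\varphi_{\partial\Gamma_i}(m_1,x_i,v)\,p(m_2,v,w)\,\varphi_{\partial\Gamma_j}(m_3,y_j,w),
\]
where the inner sum is over $m_1+m_2+m_3=n-2\Delta$. By \eqref{hitlow} and \eqref{plow}, the three factors are bounded below by constant multiples of
\[
g_i^\beta(m_1,x,v),\qquad g_0^\beta(m_2,v,w),\qquad g_j^\beta(m_3,y,w),
\]
provided each time is at least $A\rho$, with $\rho$ evaluated at the corresponding two vertices. For a near pair, all three values of $A\rho$ are at most $n/8$.

Let any two of the times range independently over their intervals $[A\rho,n/4]$. The third then lies in $[n/4,n]$, where $g^\beta(m,\cdot,\cdot)\ge g^{4\beta}(n,\cdot,\cdot)$. Summing over the first two with \eqref{sumlow} produces one term of $H(v,w)$, multiplied by $ce^{-Cd_*^2/n}$. Averaging over the three choices gives
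\[
p(n,x,y)\ge c\sum_{(v,w)\text{ near}}H(v,w)\,e^{-Cd_*^2/n}.
\]

For the far pairs a crude bound is enough. Here $d_*\ge n/(8A)$, and $x,v,w$ all lie in $B(y,2n)$. There are at most $C^n$ such pairs, and $H(v,w)\le C^n/\pi(y)$ by \eqref{local} and \eqref{vol}. Hence, for a sufficiently large constant $\Lambda$,
\[
\sum_{(v,w)\text{ far}}H(v,w)\,e^{-\Lambda d_*^2/n}\le\frac{C^ne^{-\Lambda n/(8A)^2}}{\pi(y)}\le\frac{\kappa^n}{\pi(y)}\le p(n,x,y).\qedhere
\]
\end{proof}

\begin{remark}\label{weights}
In \cite{book}, a page or an augmented page may carry weights that are only comparable to those of $\Gamma$. This clearly does not affect (B1), (B2), (B4) or \eqref{growth}. It does not affect (B3) either, because under those four conditions (B3) for the page $\Gamma_i$ is equivalent to
\[
\sup_{x\in\Gamma_i}\sum_{v\in\partial\Gamma_i}G_i(x,v)\pi(v)<\infty.
\]
To see that (B3) implies this bound, combine $\sum_{m,v}\varphi_{\partial\Gamma_i}(m,x,v)\pi(v)\le1$ with \eqref{hitlow} and \eqref{sumlow}, and let $n\to\infty$. Conversely, assume the bound, and let $N'$ count the visits of the walk on the weighted graph $\Gamma_i$ to neighbors of $\partial\Gamma_i$. Theorem \ref{delmotte} and \eqref{sumup} give $\bE^xN'\le C$. The kernel of this walk differs from $\K$ on $\Gamma_i$ only in its holding probabilities at those neighbors, and by a factor of at most $1/\kappa$. Thus $h_i(x)\ge\bE^x[\kappa^{N'}]\ge\kappa^C$ by Jensen's inequality. This last step is the usual lower bound for a Feynman--Kac gauge; compare \cite[Section 6]{killing}.
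\end{remark}

\section{Example: Lattices glued along a sublattice}\label{sec:example}

We finish by deriving the lattice formula of \cite[Corollary 6.1]{book}, which includes the one in the introduction. Take the lazy simple random walk on $\Z^{D_1},\dots,\Z^{D_l}$ glued along a coordinate sublattice $\Gamma_0=\Z^k$, where $D_{\min}:=\min_iD_i\ge k+3$. As in \cite[Section 6]{book}, the hypotheses of Theorem \ref{main} hold. We leave the spine out of the pages, so that $\partial\Gamma_i=\Z^k$.

Let $|x|=\max\{1,d(x,\Gamma_0)\}$, let $\bar x$ be the projection of $x$ onto $\Z^k$, and let $d_+(x,y)$ be the length of a shortest path from $x$ to $y$ that visits the spine. We claim that, for $x\in\widehat\Gamma_i$, $y\in\widehat\Gamma_j$ and $n\gg1+d_+(x,y)$,
\begin{multline*}
p(n,x,y)\approx\frac{C}{n^{D_i/2}}\exp\Big(-\frac{d_i^2(x,y)}{cn}\Big)\\
+C\bigg[\frac{|x|^{k+2-D_i}|y|^{k+2-D_j}}{n^{D_{\min}/2}}+\frac{|x|^{k+2-D_i}}{n^{D_j/2}}+\frac{|y|^{k+2-D_j}}{n^{D_i/2}}\bigg]\exp\Big(-\frac{d_+^2(x,y)}{cn}\Big).
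\end{multline*}
Indeed, $\pi\asymp1$, $G_i(x,v)\asymp(|x|+d(\bar x,v))^{2-D_i}$ and $G_0(v,w)\asymp\rho(v,w)^{2-D_{\min}}$. Summing over $\Z^k$ gives
\[
\sum_vG_i(x,v)\asymp\sum_{v:\,d(\bar x,v)\le|x|}G_i(x,v)\asymp|x|^{k+2-D_i},\qquad\sum_wG_0(v,w)\asymp G_0(v,v)\asymp1.
\]
For the upper bound, use $d_*^2\ge d_+^2(x,y)/3$ and extend the sum in \eqref{mainest} to all of $\Z^k\times\Z^k$. For the lower bound, restrict to $d(\bar x,v)\le|x|$ and $d(\bar y,w)\le|y|$, and keep the pairs $(v,w)$, $(v,v)$ and $(w,w)$ in the three terms of $H$, respectively. All these pairs satisfy $d_*\le C(1+d_+(x,y))$, so they lie in $P_{x,y,n}$ and carry the required exponential factor.

\begin{thebibliography}{99}

\bibitem{CD}
Francesco Caravenna and Jean-Dominique Deuschel.
\newblock Pinning and wetting transition for $(1+1)$-dimensional fields with Laplacian interaction.
\newblock {\em Ann. Probab.}, 36(6):2388--2433, 2008.

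\bibitem{thesis}
Emily Dautenhahn.
\newblock {\em Heat kernel estimates on glued spaces}.
\newblock PhD thesis, Cornell University, 2024.

\bibitem{killing}
Emily Dautenhahn and Anthony Graves-McCleary.
\newblock Heat kernel estimates for random walks with killing on transient graphs.
\newblock arXiv:2610.19285, 2026.

\bibitem{trans}
Emily Dautenhahn and Laurent Saloff-Coste.
\newblock Hitting probabilities and uniformly $S$-transient subgraphs.
\newblock {\em Electron. J. Probab.}, 29:Paper No. 80, 2024.

\bibitem{FK}
Emily Dautenhahn and Laurent Saloff-Coste.
\newblock Faber--Krahn inequality and heat kernel estimates on glued graphs.
\newblock {\em Electron. J. Probab.}, 31, 2026. arXiv:2503.19256.

\bibitem{book}
Emily Dautenhahn and Laurent Saloff-Coste.
\newblock Heat kernel estimates on book-like graphs.
\newblock arXiv:2603.04617, 2026.

\bibitem{Delmotte}
Thierry Delmotte.
\newblock Parabolic Harnack inequality and estimates of Markov chains on graphs.
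\newblock {\em Rev. Mat. Iberoamericana}, 15(1):181--232, 1999.

\bibitem{Giacomin}
Giambattista Giacomin.
\newblock {\em Random polymer models}.
\newblock Imperial College Press, London, 2007.

\bibitem{GI}
Alexander Grigor'yan and Satoshi Ishiwata.
\newblock Heat kernel estimates on a connected sum of two copies of $\mathbb{R}^n$ along a surface of revolution.
\newblock {\em Global and Stochastic Analysis}, 2(1):29--65, 2012.

\bibitem{exterior}
Alexander Grigor'yan and Laurent Saloff-Coste.
\newblock Dirichlet heat kernel in the exterior of a compact set.
\newblock {\em Comm. Pure Appl. Math.}, 55(1):93--133, 2002.

\bibitem{ends}
Alexander Grigor'yan and Laurent Saloff-Coste.
\newblock Heat kernel on manifolds with ends.
\newblock {\em Ann. Inst. Fourier (Grenoble)}, 59(5):1917--1997, 2009.

\end{thebibliography}

\end{document}
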